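# Dense free subgroups of holomorphic automorphism groups without generalized translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let X be a Stein manifold with the density property. Andrist and Wold showed that the identity component G of Aut(X) has a dense free subgroup of rank two if G contains a generalized translation. This hypothesis fails for all reductive groups and all quadrics Σz_j² = 1. We prove that G always has a dense free subgroup of rank three, and that rank two suffices whenever X has a nontrivial ℂ\*-action. We also prove that, on any Stein manifold of dimension at least two, a nonzero holomorphic vector field and a generic second one generate a dense Lie algebra, even over ℝ.

## 1. Introduction

Throughout, X is a connected Stein manifold of dimension n ≥ 2, and 𝔛 is the Fréchet Lie algebra of holomorphic vector fields on X. A field is *complete* if its flow exists for all complex times. The manifold X has the *density property* if the complete fields generate a dense Lie subalgebra of 𝔛; see [FK] and [Fo, Chapter 4]. Let G be the identity component of Aut(X) in the compact-open topology. It is a Polish group. A property is *generic* if it holds on a dense G_δ set.

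### Previous results

An automorphism τ is a *generalized translation* if, for every 𝒪(X)-convex compact set K, some iterate τ^j(K) is disjoint from K and K ∪ τ^j(K) is 𝒪(X)-convex.

**Theorem (Andrist–Wold [AW]).** *If X has the density property and τ ∈ G is a generalized translation, then ⟨τ, g⟩ is free and dense in G for some g ∈ G.*

The later results known to me concern affine algebraic manifolds.

- The algebraic vector fields are generated by six complete fields on Danielewski surfaces (Andrist [An]), by three on semisimple groups (Jiang–Chen [JC]), and by two on ℂⁿ (Beldiev–Pogudin [BP]). Hence that many complex one-parameter groups generate a dense subgroup of G.
- The Lie algebra of algebraic vector fields on any smooth affine variety is finitely generated (Bouaziz [Bo]).
- Every nonzero polynomial field of constant divergence on ℂⁿ belongs to a pair generating the Lie algebra of such fields [BP]. The same question for all polynomial fields is posed there.

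The hypothesis of Andrist and Wold is restrictive.

**Proposition 1.1.** *If Hⁿ(X, ℂ) ≠ 0, then G contains no generalized translation.*

*Proof.* The cohomology of a Stein manifold is represented by holomorphic forms. So there are a holomorphic n-form ω and an n-cycle c with ∫_c ω = 1. Let K be an 𝒪(X)-convex compact set containing c.

If τ ∈ G is a generalized translation, the Oka–Weil theorem gives u_k ∈ 𝒪(X) tending to 1 near K and to 0 near some τ^j(K). The integrals of the closed forms u_kω over c and τ^j(c) tend to 1 and 0. But these cycles are homologous, since the connected group G acts trivially on homology. ∎

This excludes all connected reductive groups, all quadrics Σz_j² = 1, and all smooth Danielewski surfaces xy = p(z) with deg p ≥ 2. In particular, the last example in the arXiv version of [AW] is not a generalized translation when deg p ≥ 2.

### New results

**Theorem A.** *Let X have the density property.*

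1. *Every neighbourhood of the identity in G contains three elements that freely generate a dense subgroup of G. The same holds with any larger finite number in place of three.*
2. *Suppose ℂ\* acts holomorphically and nontrivially on X. Let f be the action of e^{iα}, where α/π is irrational. Then, for generic g ∈ G, the pair f, g freely generates a dense subgroup of G.*

Part (1) needs no assumption beyond the density property. Part (2) covers ℂⁿ, products ℂ × Y with the density property, connected reductive groups other than tori, the quadrics, and the Danielewski surfaces. Its rank is optimal, since G is not abelian. I do not know whether rank two is possible for every X with the density property.

**Theorem B.** *Let X be any connected Stein manifold of dimension at least two, and let 0 ≠ θ ∈ 𝔛. For generic W ∈ 𝔛, the real Lie algebra generated by θ and W is dense in 𝔛.*

Section 3 reduces density of a Lie algebra of vector fields to density of an algebra of functions, using a central polynomial of Razmyslov. Section 4 proves Theorem B, and Sections 5 and 6 prove Theorem A.

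We fix a proper holomorphic embedding X ⊂ ℂ^ν. We write J^s for the bundle of s-jets of holomorphic vector fields.

## 2. Preliminaries

In all statements involving G, we assume the density property. Let Γ ⊂ G be the subgroup generated by the flows of complete fields.

**Lemma 2.1.**

(a) *Finite sums of complete fields are dense in 𝔛.*

(b) *Let Ω ⊂ X be a Stein Runge open set and A_t, 0 ≤ t ≤ 1, a continuous family of holomorphic fields on Ω. Suppose the flow starting from a compact set K exists in Ω up to time 1. Then the time-one map is a uniform limit, near K, of elements of Γ.*

(c) *Γ is dense in G.*

*Proof.* (a) The closed span of the complete fields is invariant under Aut(X). It is therefore invariant under ad A for complete A, so it is a Lie algebra.

(b) This is the Andersén–Lempert theorem [Fo, Chapter 4]. It follows from Runge approximation, (a), and Euler's method.

(c) Fix a compact set K. Write g ∼ h if hg⁻¹ is a uniform limit of elements of Γ on a neighbourhood of g(K). This is an equivalence relation. We show that its classes are open; connectedness of G then gives the claim.

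Choose open sets g(K) ⊂ Ω ⋐ Ω′ ⋐ X with Ω Stein and Runge. Let π be a holomorphic retraction of a neighbourhood of X in ℂ^ν onto X. If u = hg⁻¹ is close to the identity, the maps u_t = π((1−t)id + tu) are injective on Ω′ and satisfy u_t(g(K)) ⊂ Ω ⊂ u_t(Ω′). Apply (b) to A_t = (∂_t u_t)∘u_t⁻¹. ∎

Let (H_k) be a sequence of subgroups of G. Call A ∈ 𝔛 a *velocity* of (H_k) if there are h_k ∈ H_k and positive numbers t_k → 0 with (h_k − id)/t_k → A locally uniformly.

**Lemma 2.2.** *The velocities form a closed real Lie subalgebra of 𝔛. If this is all of 𝔛, then every element of G is the limit of a sequence h_k ∈ H_k.*

*Proof.* If s_k → 0 and t_k/s_k → 0, then h_k^{⌊s_k/t_k⌋} = id + s_kA + o(s_k). Hence two velocities A, B can be realized with the same numbers s_k. Products and inverses then realize A + B and −A. By the Cauchy estimates, commutators realize ±[A, B] with the numbers s_k². Rescaling t_k gives positive multiples, and a diagonal argument gives closedness.

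The limits of sequences h_k ∈ H_k form a closed subgroup of G. If A is a complete velocity, then h_k^{⌊1/t_k⌋} → exp A by Euler's method. Now use Lemma 2.1(c). ∎

Fix k and s. The *multijets* of a field or an automorphism are the k-tuples of its s-jets at k distinct points. They lie in the manifold 𝒥 of all such tuples of jets of local fields, respectively local biholomorphisms.

**Lemma 2.3.** *Let Σ ⊂ 𝒥 be a countable union of real submanifolds of real codimension greater than 2nk. Then a generic element of 𝔛, respectively G, has no multijet in Σ. The same holds among fields with a prescribed finite jet at a point p, if Σ involves only points other than p.*

*Proof.* It suffices to treat a compact subset of one of the submanifolds. Avoiding it is an open condition. Let C be the compact set of its source configurations.

By Cartan's Theorem B, there are fields A_1, …, A_M whose multijets span over ℝ at every configuration in C. In the case of G we can take them complete, by Lemma 2.1(a). In the case of a prescribed jet we take them to vanish to high order at p. Perturb a given W or g to

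W + Σ t_jA_j  or  g∘exp(t_1A_1)∘⋯∘exp(t_MA_M),  t ∈ ℝ^M.

The map sending (t, configuration) to the multijet is a submersion near {0} × C. The preimage of the submanifold has dimension less than M there, so its projection to ℝ^M has measure zero. ∎

The next lemma is the familiar argument for generic freeness; compare [Gh].

**Lemma 2.4.** *Let Λ ⊂ G be a countable subgroup. For generic g ∈ G, the homomorphism Λ ∗ ℤ → G sending the generator y of ℤ to g is injective.*

*Proof.* Let v ≠ 1 be a reduced word with l letters y^{±1}. We show by induction on l that the open set {g : v(g) ≠ id} is dense. The case l = 0 is trivial.

When v(g) is applied to a point x, the j-th of these letters moves a point p_j to g(p_j), or g(p_j) to p_j. Here p_j = v_j(g)x for a terminal segment v_j of v. For i ≠ j, the element v_jv_i⁻¹ is conjugate to a nontrivial word with fewer than l letters y^{±1}. By induction and the identity theorem, after perturbing g we can choose x so that the p_j are distinct.

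Replace g by g∘exp(tA). The derivative of v(g)x at t = 0 has the form Σ T_jA(p_j), with invertible linear maps T_j. It is nonzero for some A ∈ 𝔛, hence for some complete A. ∎

## 3. A density criterion

### The central polynomial

The existence of a polynomial as in the next lemma is due to Razmyslov [Ra]. We include a proof of the form we need. Recall that every matrix algebra M_d(ℂ) has a *central polynomial*: a multilinear polynomial with integer coefficients whose values are scalar and not all zero [Fm].

**Lemma 3.1.** *There is a multilinear noncommutative polynomial Π in m = m(n) variables, with integer coefficients, such that*

Π(ad A_1, …, ad A_m)B = I(A_1, …, A_m)·B

*for all holomorphic vector fields in dimension n. Here I is a nonzero, function-valued, multilinear differential operator of order at most m, given by the same constant-coefficient formula in every chart. If I(A_1, …, A_m)(p) ≠ 0, then the vectors A_i(p) span the tangent space over ℂ.*

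*Proof.* Put N = n² + 2n. Call a multilinear polynomial Q *admissible* if its variables split into k ≥ 1 groups of size N and Q is alternating in each group.

*Admissible polynomials give operators of order zero.* Each term of Q(ad A_1, …, ad A_{kN})B contains kN derivatives. Evaluate at 0 on monomial fields z^β∂_j. The result vanishes unless the degrees |β| of all the A_i and of B add up to kN. It also vanishes unless the monomial fields in each group are distinct.

There are n monomial fields of degree 0 and n² of degree 1. So the degrees in each group add up to at least n² + 2n = N, and equality requires all of ∂_1, …, ∂_n to occur. Thus B must have degree 0, and Q(ad A) is an endomorphism of the tangent bundle. It vanishes wherever the A_i fail to span, as one sees in coordinates in which no A_i(0) involves ∂_n.

*Some admissible polynomial gives a nonzero operator.* Let 𝔤 ≅ 𝔰𝔩_{n+1} be the algebra of projective vector fields on ℂⁿ. It has a basis e_1, …, e_N. The adjoint representation extends to a homomorphism ρ from the tensor algebra T(𝔤) to End(𝔤). By Burnside's theorem, the tensors of positive degree map onto End(𝔤).

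Let C_d ⊂ 𝔤^{⊗d} consist of the tensors that every algebra homomorphism T(𝔤) → End(𝔤) sends to a scalar. This is a GL(𝔤)-module. Substituting suitable monomials in the e_i into a central polynomial for End(𝔤), we find d > 0 such that λ = ρ|C_d is a nonzero linear functional.

The functional λ is fixed by the adjoint group. That group acts irreducibly on 𝔤, so it lies in no proper parabolic subgroup of SL(𝔤). Kempf's theorem [Ke, Corollary 3.5] says that, in a representation of a semisimple group, a nonzero vector whose orbit closure contains 0 has its stabilizer in a proper parabolic subgroup. Hence some SL(𝔤)-invariant homogeneous polynomial on C_d\*, of degree j > 0, is nonzero at λ.

This polynomial is an invariant tensor t ∈ C_d^{⊗j} ⊂ 𝔤^{⊗jd} with ρ(t) ≠ 0. By the first fundamental theorem for SL_N, the tensor t is a linear combination of tensors obtained by permuting the factors of (e_1∧⋯∧e_N)^{⊗k}. One of these has nonzero image under ρ. It gives an admissible Q with integer coefficients and a nonzero operator.

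*Passing to scalars.* The values Q(ad A)(0) span a nonzero subspace of M_n(ℂ) that is invariant under conjugation. If it consists of scalars, take Π = Q. Otherwise it contains 𝔰𝔩_n, so products of two values span M_n(ℂ). Substitute products of two copies of Q, in disjoint variables, into a central polynomial for M_n(ℂ). ∎

For a closed real Lie subalgebra L ⊂ 𝔛, let R(L) ⊂ 𝒪(X) be the unital real algebra generated by the functions I(A_1, …, A_m) with A_i ∈ L. Then

R(L)·L ⊂ L,  and  A(R(L)) ⊂ R(L) for A ∈ L.  (1)

The second inclusion follows by commuting Π(ad A_1, …, ad A_m) with ad A.

### Richness

Put r = m + 1. We say that L is *rich* at a finite set S if it maps onto ⊕_{p∈S} J^r_p. A *pair* means a set of two distinct points.

**Lemma 3.2.**

(a) *Richness at S is preserved when S is moved by the real-time local flow of a field in L.*

(b) *Suppose L is rich at all pairs outside a proper analytic subset Y, and the values of L span every T_pX over ℂ. Then L is rich at all pairs.*

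*Proof.* (a) Let ψ_t be the flow of A ∈ L, and let ℓ be a real functional on the r-jets at S that annihilates L. For B ∈ L, the function t ↦ ℓ(ψ_t\*B) is real analytic, and its derivatives ℓ((ad A)^kB) at 0 vanish. So failure of richness passes from S to ψ_t(S). Reversing time gives the converse.

(b) Choose 0 ≠ h ∈ 𝒪(X) vanishing on Y. At any point p, some iterated derivative A_1⋯A_k h(p), with A_i ∈ L and k ≥ 0, is nonzero. Hence arbitrarily small flows of fields in L move p off Y. Given a pair, first move one point off Y. Then move the other off Y by flows small enough to keep the first outside. Apply (a). ∎

Given 0 ≠ θ ∈ 𝔛 with zero set Z, put W^{(j)} = (ad θ)^{j(r+1)}W. For p ∉ Z and s ≥ l(r+1), the linear map

j^s_pW ↦ (j^r_pW^{(0)}, …, j^r_pW^{(l−1)})  is surjective.  (2)

Indeed, in coordinates with θ = ∂_1, these jets involve disjoint sets of Taylor coefficients of W.

Let D be the real dimension of J^r_p ⊕ J^r_q, and take l = D + 4n. Let Σ_θ be the set of pairs of s-jets, at distinct points p, q ∉ Z, for which W^{(0)}, …, W^{(l−1)} fail to span J^r_p ⊕ J^r_q over ℝ. By (2) and the stratification of real matrices by rank,

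Σ_θ is a finite union of submanifolds of real codimension at least 4n + 1.  (3)

**Proposition 3.3.** *A closed real Lie subalgebra L equals 𝔛 if the following hold.*

(i) *L is rich at every pair.*

(ii) *Every compact set K lies in an open set Ω ⋐ X such that, for each p ∈ ∂Ω, some u ∈ R(L) satisfies |u(p)| > max_K |u|.*

*Proof.* Write R = R(L). By (i), for p ≠ q there are functions in R that take any prescribed complex value at p and vanish at q. In particular I takes nonconstant values. By coordinate invariance, every nonzero covector occurs as dI(A_1, …, A_m)(p) for suitable r-jets of the A_i. So R provides local coordinates at every point.

Fix K and Ω as in (ii). By compactness, and by multiplying functions by positive constants, we find a map Φ = (u_1, …, u_l) with u_j ∈ R such that:

- Φ is an injective immersion on the closure of Ω;
- Φ(Ω) is disjoint from its complex conjugate;
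- Φ(K) lies in the open unit polydisc Δ, while Φ(∂Ω) misses the closed one.

Then M = Φ(Ω) ∩ Δ and its conjugate are disjoint closed complex submanifolds of Δ.

Given h ∈ 𝒪(X), take h∘Φ⁻¹ on M and its Schwarz reflection on the conjugate of M. Extend to Δ by Cartan's theorem, and average the extension with its own reflection. The result has real Taylor coefficients and equals h∘Φ⁻¹ on M. Thus h is a uniform limit on K of real polynomials in the u_j.

Therefore R is dense in 𝒪(X). By (1), L is a closed 𝒪(X)-submodule of 𝔛, and it spans every tangent space. Cartan's Theorem B on relatively compact Stein Runge domains, followed by Runge approximation, gives L = 𝔛. ∎

## 4. Proof of Theorem B

Let Z be the zero set of θ, and let L_W be the closed real Lie algebra generated by θ and W.

By an *invariant* we mean an expression F(W) = I(B_1, …, B_m), where each B_i is an iterated bracket of θ and W. Then F(W) ∈ R(L_W). For large s we may regard F as a holomorphic function on J^s, which is a homogeneous polynomial on the fibres. A nonzero invariant has positive degree, since multiples of θ do not span a tangent space.

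**Step 1.** By (3) and Lemma 2.3, for generic W the algebra L_W is rich at all pairs outside Z. This is also generic among fields with a prescribed finite jet at a point of Z.

**Step 2.** *For each compact C ⊂ X there are finitely many invariants whose common zero set Σ ⊂ J^s has complex codimension at least n + 1 over a neighbourhood of C.*

Start with the invariants I(W^{(jm)}, …, W^{(jm+m−1)}) for 0 ≤ j ≤ n. By (2), over each p ∉ Z they are nonzero polynomials in disjoint sets of variables. So the fibre Σ_p has codimension n + 1.

Over Z we use Tougeron's standard argument for infinite codimension. Let p ∈ Z. We claim that every s-jet at p with W(p) ≠ 0 is the jet of a field for which some invariant is nonzero at p.

Choose 0 ≠ h ∈ 𝒪(X) vanishing on Z, and coordinates centred at p in which W = ∂_1. The fields

∂_1 + z_1^{s+1}(a_2∂_2 + ⋯ + a_n∂_n),  a_j ∈ ℂ,

have the given s-jet. Their complex trajectories through p sweep out a set with nonempty interior, so h does not vanish identically on all of them. By jet interpolation, there is a global field W with the given s-jet and with W^k h(p) ≠ 0 for some k.

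This condition is open, so by Step 1 we may also assume that L_W is rich at the points outside Z. The real trajectory of W through p leaves Z. By Lemma 3.2(a), L_W is rich at p. Since I is nonzero and multilinear, the claim follows.

Every irreducible component of Σ_p of codimension less than n contains a jet with W(p) ≠ 0. By the claim, some invariant does not vanish identically on the preimage of that component in a higher jet space. This preimage is irreducible and has the same codimension. Adding one invariant for each such component therefore raises the codimension of Σ_p. After at most n rounds it is at least n.

The fibres are algebraic cones, so this bound persists near p. By compactness of C ∩ Z, finitely many invariants achieve it at all points of Z near C. Since dim Z ≤ n − 1, Step 2 follows.

Now apply Lemma 2.3 to these sets Σ, for an exhaustion by compact sets C. For generic W, at each point of X some invariant is nonzero. By Lemma 3.1, L_W then spans every tangent space. Step 1 and Lemma 3.2(b) give condition (i) of Proposition 3.3.

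**Step 3.** *Condition (ii) holds for generic W.*

Fix a compact set K. Consider the fields W for which there are an open set Ω with K ⊂ Ω ⋐ X and finitely many invariants F_j with

min_{∂Ω} max_j |F_j(W)| > max_K max_j |F_j(W)|.  (4)

These fields form an open set, and it suffices to show that it is dense.

Fix V ∈ 𝔛 and a compact set K_1 ⊃ K. Let ‖z‖ be the maximum norm on ℂ^ν. Rescale the embedding so that K_1 ⊂ {‖z‖ < 1/4}, and put

Ω = X ∩ {‖z‖ < 1},  C = X ∩ {‖z‖ ≤ 2}.

Take F_j, s and Σ from Step 2. Choose a finite-dimensional subspace E ⊂ 𝔛 that maps onto J^s_p for every p ∈ C. Choose A_1, …, A_ν independently and uniformly at random in a unit ball of E. For a large integer d, put

W = V + 2^d Σ_i z_i^d A_i.

As d → ∞, we have W → V uniformly near K_1, uniformly in the A_i. So the right side of (4) stays bounded. We show that the left side tends to infinity for suitable choices of the A_i.

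Fix Riemannian metrics on X and on J^s. The constants below do not depend on d. Put

M_d = 2^d d^{s+2},  σ(p) = M_d⁻¹ j^s_pW,  S_d = {p ∈ X : 1 − 1/d ≤ ‖z(p)‖ ≤ 1 + 1/d}.

On S_d, the derivatives of z_i^d of order at most s + 1 are O(d^{s+1}). So σ and its first derivatives are uniformly bounded there.

For p ∈ S_d, the random vector σ(p) ∈ J^s_p has a density bounded by c_1d^a, where a = (s+2)·dim_ℝ J^s_p. To see this, choose i with |z_i(p)| ≥ 1 − 1/d and fix all the other A_j. The vector j^s_pA_i has a density bounded uniformly in p. Multiplication by z_i^d is triangular on J^s_p, with diagonal entries of modulus at least 1/4. The remaining scalar factor is d^{−(s+2)}, which gives the bound.

Since Σ is analytic of codimension at least n + 1, its δ-neighbourhood has volume O(δ^{2n+2}) within a fixed compact set. Take δ = d^{−a}. By Fubini's theorem, for any constant c_2 the expected volume of

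{p ∈ S_d : dist(σ(p), Σ) < c_2δ}  (5)

is O(d^a δ^{2n+2}).

Suppose dist(σ(p), Σ) < δ at some p ∈ ∂Ω. For large d, the δ-ball about p lies in S_d. By the derivative bound, this ball lies in the set (5) if c_2 is chosen large enough. Its volume is at least c_3δ^{2n}. By Markov's inequality, this event has probability O(d^aδ²) = O(d^{−a}).

So for all large d we can choose the A_i with dist(σ(p), Σ) ≥ d^{−a} on all of ∂Ω. The Łojasiewicz inequality says that max_j |F_j| ≥ c_4 dist(·, Σ)^b on a given compact set, for some b, c_4 > 0. The F_j are homogeneous of positive degree, so

max_j |F_j(W)(p)| ≥ M_d max_j |F_j(σ(p))| ≥ c_4 2^d d^{−ab}  for all p ∈ ∂Ω.

This tends to infinity, which proves (4) for large d.

Taking a countable exhaustion by compact sets K and applying Proposition 3.3 proves Theorem B. ∎

## 5. Three generators

We apply Baire's theorem in a closed subset of G³ that is invariant under Nielsen moves. Nielsen moves on redundant generating tuples are a familiar tool for Lie groups; see [GM].

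**Lemma 5.1.** *For each l there is a finite subset S of the free group 𝔽_2 with the following property. If 1 ≠ v ∈ 𝔽_2 ∗ ⟨y⟩ can be written with at most l letters y^{±1}, then v(u) ≠ 1 for some u ∈ S.*

*Proof.* By Baumslag's lemma [Ba], v(u) ≠ 1 when u is a high power of a nontrivial element commuting with none of the nontrivial coefficients of v.

Embed 𝔽_2 in SL_2(ℂ). Consider the functions of u ∈ 𝔽_2 given by polynomials of degree at most l in the entries of u. They form a finite-dimensional space, which contains the entries of v(u) − 1. Choose a finite set S such that restriction to S is injective on this space. ∎

*Proof of Theorem A(1).* Choose a complete field θ ≠ 0, with flow φ_t. Let T be the set of t > 0 for which φ_t has infinite order. It omits at most countably many positive numbers, and it is stable under division by positive integers. By Theorem B, choose W such that θ and W generate a dense real Lie algebra.

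The group Aut(𝔽_3) acts by homeomorphisms on G³ = Hom(𝔽_3, G), and it preserves the subgroup generated by a triple. Let 𝒞 be the closure of the union of the orbits of the triples

(φ_t, a, id),  t ∈ T, a ∈ G.  (6)

Then 𝒞 is a Polish space containing (id, id, id).

For a nonempty open set U ⊂ G and 1 ≠ v ∈ 𝔽_3, let O(U, v) be the set of triples in 𝒞 that generate a subgroup meeting U and do not satisfy the relation v. It is open in 𝒞. We claim that it is dense. Since Aut(𝔽_3) permutes these sets, it suffices to show that each triple (6) lies in the closure of each O(U, v).

Put b_k = φ_{t/k}. By Lemma 2.2 and the density property, W is a velocity of the constant sequence G. Let c_k → id be a sequence realizing it. By Lemma 2.4, we may perturb the c_k so that they still realize W and the pair b_k, c_k freely generates a group H_k.

Both θ and W are velocities of (H_k), so every field is. By Lemma 2.2, H_k meets U for large k, and there are words w_k with w_k(b_k, c_k) → a.

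In the free group on b, c, y, the triple (cb^k, w_k(b,c)y, b) is a basis. Substituting it into v gives a nontrivial word. The number of letters y^{±1} in this word is at most the length of v. Lemma 5.1 therefore gives words u_k, all in one finite set independent of k, such that

x_k = ( c_k b_k^k,  w_k(b_k, c_k) u_k(b_k, c_k),  b_k )

does not satisfy the relation v.

The triple x_k lies in the Aut(𝔽_3)-orbit of (b_k, c_k, id). So it belongs to 𝒞 and generates H_k. Thus x_k ∈ O(U, v) for large k. Moreover b_k^k = φ_t, c_k → id and u_k(b_k, c_k) → id. Hence x_k → (φ_t, a, id), which proves the claim.

Let U run through a countable base of G, and let v run through 𝔽_3 ∖ {1}. By Baire's theorem, a generic triple in 𝒞 freely generates a dense subgroup. Such triples occur arbitrarily close to (id, id, id). Lemma 2.4 lets us adjoin further free generators near the identity. ∎

## 6. Two generators

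We now prove Theorem A(2). Write the action as (λ, x) ↦ λx. Let ξ be the holomorphic field generating x ↦ e^{it}x, and let Z be its zero set.

For g ∈ G, let L_g be the closed real Lie algebra generated by the fields h\*ξ with h ∈ ⟨f, g⟩. The powers of f are dense in the circle, so ξ is a velocity of the constant sequence ⟨f, g⟩. By conjugation, so is each h\*ξ. Also, f has infinite order. By Lemmas 2.2 and 2.4, it suffices to prove that L_g = 𝔛 for generic g. We verify the two conditions of Proposition 3.3, using (2) and (3) with θ = ξ.

### Condition (i)

Put W = g\*ξ. The map j^{s+1}_p g ↦ j^s_pW is a submersion where g(p) ∉ Z. Indeed, its derivative along the fibre is A ↦ [A, W], and this is onto at the level of jets when W(p) ≠ 0. Pull back Σ_ξ by this map and apply Lemma 2.3. For generic g, the algebra L_g is rich at all pairs outside Y = Z ∪ g⁻¹(Z).

Next we use Lemma 2.3 for 0-jets at k points. It lets us avoid a countable union of complex submanifolds of dimension less than nk. Hence a generic g has the following two properties.

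(α) *There is no p ∉ Z with g(f^jp) ∈ Z for all 0 ≤ j ≤ n.* The k = n + 1 points f^jp are distinct. The excluded multijets form a set of dimension at most n + (n+1)(n−1) < nk.

(β) *No g-orbit lies in Z.* Cycles of length k in Z give a set of multijets of dimension at most k(n−1) < nk. An infinite orbit gives distinct points p_0, …, p_n ∈ Z with g(p_j) = p_{j+1} for j < n. Here k = n, and the dimension is at most (n+1)(n−1) < nk.

Let B ⊂ Y be the set where L_g fails to span the tangent space over ℂ. It is invariant under f and g. If p ∈ B ∖ Z, then every f^jp lies in B ∖ Z ⊂ g⁻¹(Z), contrary to (α). So B ⊂ Z, and (β) shows that B is empty. Lemma 3.2(b) gives (i).

### Condition (ii)

For a compact set K, let K⁺ be the 𝒪(X)-hull of {λx : x ∈ K, 1/2 ≤ |λ| ≤ 2}. It is compact. Define

hull_g(K) = {x ∈ X : |u(x)| ≤ max_K |u| for all u ∈ R(L_g)}.

This set does not change if R(L_g) is replaced by its closure.

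**Claim 1.** *For fixed K and p ∉ K⁺ ∪ Z, a generic g satisfies p ∉ hull_g(K).*

*Proof.* We first find v ∈ 𝒪(X) and an integer a ≠ 0 with

v(λx) = λ^a v(x)  and  |v(p)| > max_K |v|.  (7)

Choose h ∈ 𝒪(X) with |h| ≤ 1 on K⁺ and |h(p)| > 3. Expand h(λx) = Σ_{a∈ℤ} λ^a h_a(x). The Cauchy estimates give |h_a| ≤ 2^{−|a|} on K. Since Σ 2^{−|a|} = 3, some h_a satisfies |h_a(p)| > max_K |h_a|. If a = 0, multiply a high power of h_0 by a function of nonzero weight that does not vanish at p. Such a function exists because p is not a fixed point. This gives (7).

Let F(W) = I(W^{(0)}, …, W^{(m−1)}), and put u_g = F(g\*ξ) ∈ R(L_g). For real λ > 0, define

u_{g,λ}(x) = u_g(λx) + u_g(λ⁻¹x) = 2 Σ_{k≥0} (−1)^k (log λ)^{2k} (ξ^{2k}u_g)(x) / (2k)!.

The series converges locally uniformly and has real coefficients. By (1), u_{g,λ} lies in the closure of R(L_g). So it suffices to prove that the open set

{g ∈ G : |u_{g,λ}(p)| > max_K |u_{g,λ}| for some λ > 0}  (8)

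is dense.

Fix g_0 ∈ G and a compact set K_1. Choose λ > 0 with λ^a very large. By (7), the point q = λp lies outside the 𝒪(X)-hull C of

K_1 ∪ λK ∪ λ⁻¹(K ∪ {p}).

After a small perturbation of g_0, we may assume g_0(q) ∉ Z.

Since q ∉ Z, statement (2) shows that F(W)(q) is a nonzero homogeneous polynomial of positive degree in the jet of W at q. Choose a germ W′ at q with

W′(q) ≠ 0  and  |F(W′)(q)| > 3 max_C |u_{g_0}|.

Both W′ and g_0\*ξ are nonzero at q. Straightening them gives a biholomorphic germ κ fixing q with κ\*g_0\*ξ = W′.

Join the identity to κ by a smooth path of biholomorphic germs fixing q. Take the corresponding time-dependent field near q, and the zero field near C. The set C ∪ {q} is 𝒪(X)-convex, so it has arbitrarily small Stein Runge neighbourhoods. Lemma 2.1(b) gives κ_j ∈ G converging to the identity near C and to κ near q.

Put g_j = g_0κ_j. Then g_j → g_0 on K_1, u_{g_j} → u_{g_0} on C, and u_{g_j}(q) → F(W′)(q). By the choice of W′, the map g_j belongs to (8) for large j. ∎

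**Claim 2.** *Suppose L_g satisfies (i), and K, K′ are compact sets with K ⊂ int K′. Then hull_g(K) ⊂ int hull_g(K′).*

*Proof.* Let ψ_t be the local flow of A ∈ L_g. On a given compact set, the series u∘ψ_t = Σ t^k A^k u / k! converges uniformly for all u ∈ 𝒪(X), once |t| is below a bound depending only on A and the set. For real t and u ∈ R(L_g), its partial sums lie in R(L_g). So x ∈ hull_g(C) implies ψ_t(x) ∈ hull_g(ψ_t(C)) for small real t, uniformly for x and C within a fixed compact set.

Given x ∈ hull_g(K), choose 2n fields in L_g that form a real basis of T_xX. Compositions of their small flows keep K inside K′, and they move x over a full neighbourhood of x. ∎

Choose an exhaustion of X by compact sets K_j ⊂ int K_{j+1}. Apply Claim 1 to each K_j and to a countable dense set of points of X ∖ (K_j⁺ ∪ Z). For generic g we obtain int hull_g(K_j) ⊂ K_j⁺ for all j. By Claim 2, hull_g(K_j) ⊂ K_{j+1}⁺.

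Thus (ii) holds for K_j, with Ω any relatively compact neighbourhood of K_{j+1}⁺. Proposition 3.3 gives L_g = 𝔛, which completes the proof of Theorem A. ∎
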